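\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\gexp}{g_{\mathrm{Exp}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Resampling and adjacent Busemann increments]{A resampling bound for the time-constant and the correlation of adjacent Busemann increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alevy and Krishnan stated that in i.i.d.\ last-passage percolation on $\Z^2$, a condition on the rate function of the weights makes adjacent Busemann increments negatively correlated. We show that the coarse graining bound behind their proof is false, and we recover part of the theorem by a shorter argument. Under their condition, we prove negative correlation in a fixed cone around the diagonal and in directions close to the axes. We prove it in all directions for weights bounded by $m+0.74\sigma$, where $m$ is the mean and $\sigma^2$ the variance, and for Bernoulli$(p)$ weights with $p\ge 1/2$. The main tool is an upper bound on the time-constant, obtained by rejection sampling, that is sharp to leading order at the axes. We do not prove the theorem at full strength: for general weights, an intermediate range of directions remains open.
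\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Place i.i.d.\ weights $\{\w_x\}_{x\in\Z^2}$ on the vertices of the square lattice. Their distribution $F$ has mean $m$ and variance $\sigma^2>0$, and we assume throughout that $M(t)=\E[e^{t\w_0}]$ is finite near $t=0$. An \textbf{up/right path} takes steps $e_1$ or $e_2$. The \textbf{last-passage time} $G(x,y)$ is the largest total weight of such a path from $x$ to $y$, and a path that attains it is a \textbf{geodesic}. The \textbf{time-constant}
\[
 g(\xi)=\lim_{n\to\infty}\frac{\E[G(0,\lfloor n\xi\rfloor)]}{n},\qquad \xi\in\R_{\ge0}^2,
\]
is finite, concave, $1$-homogeneous and symmetric in its coordinates \cite[Propositions 2.1 and 2.2]{Martin}. For exponential weights, Rost \cite{Rost} showed that it equals
\[
 \gexp(x,y)=m(x+y)+2\sigma\sqrt{xy}.
\]
We keep the name $\gexp$ for this function when $m$ and $\sigma$ are arbitrary. Martin \cite[Theorem 2.4]{Martin} proved that for every $F$ considered here,
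\begin{equation}\label{eq:martin}
 g(1,s)=m+2\sigma\sqrt s+o(\sqrt s)\qquad\text{as } s\downarrow0 .
\end{equation}
For general nonnegative weights, Baslingker, Spivak and Vir\'ag \cite{BSV} recently determined $g(1,1)$ up to universal constants.

\textbf{Busemann functions} describe differences of passage times to a distant point. They were constructed for general weights in \cite{GRS,JR}. Negative correlation of their increments along down/right paths would give a diffusive variance bound, which is one route towards the KPZ exponents; see \cite[Appendix B]{AK}. Bates and Shen \cite{BS} prove negative association across different directions for exponential weights.

For other weights, Alevy and Krishnan \cite{AK} considered two adjacent increments. Let $\Lambda=\log M$, and let $I(a)=\sup_t\{at-\Lambda(t)\}$ be the \textbf{rate function}. Their main theorem \cite[Theorem 2.2]{AK} asserts that if
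\begin{equation}\label{eq:AK}
 \frac{s\log4}{1+s}<I\Big(\frac{\gexp(1,s)}{1+s}\Big)\qquad\text{for all } s\in(0,1),
\end{equation}
then every pre-Busemann function $B$ satisfies
\begin{equation}\label{eq:cov}
 \Cov\big(B(e_2,0),B(0,e_1)\big)\le0 .
\end{equation}
Their example is Bernoulli$(p)$ with $p>p^*\approx0.6504$. They reduce \eqref{eq:cov} to $g\le\gexp$, and deduce this from a coarse graining bound \cite[Theorem 2.4]{AK}. That bound contradicts \eqref{eq:martin} for every $F$, as we show in Appendix~\ref{app}. The argument therefore has to be replaced, and we know of no valid proof of the full statement.

In this paper we give a partial replacement. It uses two short estimates on $g$, and needs neither coarse graining nor Legendre duality. It covers the example of \cite{AK} and all of Bernoulli$(p)$ with $p\ge1/2$. For a general $F$ satisfying \eqref{eq:AK}, it covers slopes in $[9/16,1]$ and in some interval $(0,s_F]$. \textbf{It falls short of the full theorem}, because it leaves the following question unanswered. We know of no counterexample.

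\begin{question}\label{q}
Does \eqref{eq:AK} imply $g(1,s)\le\gexp(1,s)$ for $s_F<s<9/16$?
\end{question}

The closest earlier work is Martin's Lemma 4.1 in \cite{Martin}. It bounds $g$ for Bernoulli weights by shearing the lattice and applying a formula of Sepp\"al\"ainen \cite{Sep}. We borrow the shear, and our Bernoulli result can also be read off from that formula. What we add is a stationary comparison field for the sheared model with \emph{arbitrary} weights. The induction that builds it is the usual one for the Burke property \cite{BCS}. Pairing an exponential variable with an exponentially tilted one goes back to Kingman's bound for queues \cite{Kingman}. Our second estimate flips corners of geodesics, a device used for another purpose in \cite{DKNPS}.

\section{Main Results}

We need only the following properties of Busemann functions.

\begin{define}\label{def}
Let $g$ be differentiable at $\xi\in(0,\infty)^2$. A family of integrable random variables $\{B(x,y)\}_{x,y\in\Z^2}$ is a \textbf{pre-Busemann function in direction $\xi$} if
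\begin{enumerate}
\item $B(x,y)+B(y,z)=B(x,z)$ for all $x,y,z$;
\item $\w_0=\min\{B(0,e_1),B(0,e_2)\}$;
\item $B(e_2,e_1)$ is independent of $\w_0$;
\item $(\E[B(0,e_1)],\E[B(0,e_2)])=\nabla g(\xi)$.
\end{enumerate}
The \textbf{slope} of $\xi$ is $s=\min(\xi_1,\xi_2)/\max(\xi_1,\xi_2)\in(0,1]$.
\end{define}

Every member of a pre-Busemann family in the sense of \cite[Definition 2.1]{AK} has these properties for some $\xi$. For (3), write $B(e_2,e_1)=B(e_2,e_1+e_2)-B(e_1,e_1+e_2)$ and apply their past independence to the set $\{e_1,e_2\}$.

If $\theta>0$ and $M(\theta)<\infty$, let $F_\theta(dx)=e^{\theta x}F(dx)/M(\theta)$ be the \textbf{tilted distribution}, and let $m_\theta$ be its mean. If $M(\theta)=\infty$, set $m_\theta=\infty$. The function $\theta\mapsto m_\theta$ is nondecreasing, and it equals $\Lambda'(\theta)$ in the interior of the domain of $M$.

\begin{theorem}\label{thm:main}
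Let $B$ be a pre-Busemann function in a direction of slope $s$. Then \eqref{eq:cov} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $s<1$ and $m_\theta\le m+\sigma\sqrt s$ at $\theta=\sqrt s/(\sigma(1-s))$.
\item[(b)] $\w_0\le m+0.74\sigma$ almost surely, and $s$ is arbitrary.
\item[(c)] $F$ has two values, the larger has probability $p\ge1/2$, and $s$ is arbitrary.
\item[(d)] Condition \eqref{eq:AK} holds and $s\le s_F$, where $s_F>0$ depends only on $F$.
\item[(e)] Condition \eqref{eq:AK} holds and $s\ge9/16$.
\end{enumerate}
\end{theorem}

In particular, the theorem stated in \cite{AK} is true if one adds the hypothesis that (a) holds for all $s<9/16$. Theorem~\ref{thm:main} rests on the next three results. The first is a version of \cite[Lemma 2.3]{AK} for a single direction.

\begin{lemma}\label{lem:cov}
If $g(1,s)\le\gexp(1,s)$, then \eqref{eq:cov} holds for every pre-Busemann function in a direction of slope $s$.
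\end{lemma}

\begin{theorem}\label{thm:resample}
For all $\theta>0$ and $x,y>0$,
\begin{equation}\label{eq:resample}
 g(x,y)\le(x+y)\,m_\theta+\frac y\theta .
\end{equation}
If $F$ is supported on $\Z$, then $y/\theta$ may be replaced by $y/(e^\theta-1)$.
\end{theorem}

Taking $\theta=\sqrt s/\sigma$ gives $g(1,s)\le m+2\sigma\sqrt s+O(s)$, in agreement with \eqref{eq:martin}. Near the diagonal we use a different estimate. With $\log2$ in place of $\frac56\log2$, it would be the ordinary first moment bound.

\begin{theorem}\label{thm:corner}
For all $t>0$, we have $\frac t2\,g(1,1)\le\Lambda(t)+\frac56\log2$.
\end{theorem}

\begin{remark}
The obstacle to Question~\ref{q} is visible for symmetric $\pm1$ weights. There the best bound on $g(1,s)$ given by \eqref{eq:resample} is $2\sqrt s+\frac23s^{3/2}+O(s^{5/2})$, which just misses $\gexp(1,s)$. The lattice version of Theorem~\ref{thm:resample} settles this distribution, but does not apply to its non-lattice perturbations.
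\end{remark}

\section{Proofs}

\subsection{From the time-constant to the covariance: Proof of Lemma~\ref{lem:cov}}

The identity \eqref{eq:identity} below is due to Sepp\"al\"ainen, as reported in \cite{AK}. Let $X=B(e_2,e_1)$. By properties (1) and (2),
\[
 B(0,e_1)=\w_0+X^+,\qquad B(0,e_2)=\w_0+X^- .
\]
Put $a=\E[X^+]$ and $b=\E[X^-]$. We have $B(e_2,0)=-B(0,e_2)$ and $X^+X^-=0$, and $X$ is independent of $\w_0$. Hence
\begin{equation}\label{eq:identity}
 \Cov\big(B(e_2,0),B(0,e_1)\big)=ab-\sigma^2 .
\end{equation}
Homogeneity and property (4) give $g(\xi)=\nabla g(\xi)\cdot\xi=(m+a)\xi_1+(m+b)\xi_2$. By symmetry and homogeneity, the hypothesis says that $g(\xi)\le\gexp(\xi)$. Therefore
\[
 2\sqrt{ab\,\xi_1\xi_2}\le a\xi_1+b\xi_2\le2\sigma\sqrt{\xi_1\xi_2},
\]
and so $ab\le\sigma^2$. \qed

\subsection{Resampling argument: Proof of Theorem~\ref{thm:resample}}

We may assume that $m_\theta<\infty$. Let $\nu$ be the exponential distribution with rate $\theta$. In the lattice case, let $\nu$ instead be the geometric distribution on $\{0,1,\dots\}$ with $\nu(d)\propto e^{-\theta d}$. Its mean $\bar\nu$ is $1/\theta$ or $1/(e^\theta-1)$, respectively.

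\begin{lemma}\label{lem:burke}
Let $J\sim F_\theta$ and $D\sim\nu$ be independent, and put $A=J-D$. Let $\eta_1,\eta_2,\dots$ be an independent i.i.d.\ sequence with distribution $F$. Let $J'$ be its first term that is at least $A$, and put $D'=J'-A$. Then $(J',D')$ has the same law as $(J,D)$. Moreover $J'\ge\eta_1$ and $D'\ge0$.
\end{lemma}

\begin{proof}
The joint law of $(J,A)$ is proportional to
\[
 e^{\theta j}F(dj)\;e^{-\theta(j-a)}\mathbf 1_{\{j\ge a\}}\,da
 =e^{\theta a}\,\mathbf 1_{\{j\ge a\}}F(dj)\,da ,
\]
where $da$ is Lebesgue measure, or counting measure in the lattice case. Thus $F([A,\infty))>0$ almost surely, and given $A$, the law of $J$ is $F$ conditioned on $[A,\infty)$. This is also the law of $J'$ given $A$, which proves the first claim. Finally, either $J'=\eta_1\ge A$ or $J'\ge A>\eta_1$.
\end{proof}

We now define heights $H(n,k)$ for $n,k\ge0$. Set $H(0,0)=0$. Let the increments of $H$ along the two axes be independent, with law $F_\theta$ on the horizontal axis and $\nu$ on the vertical axis. Give each site $(n,k)$ with $n,k\ge1$ its own independent sequence of samples from $F$, and call the first sample $\eta(n,k)$. Once the three sites to its south and west have heights, apply Lemma~\ref{lem:burke} to
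\[
 J=H(n,k-1)-H(n-1,k-1),\qquad D=H(n-1,k)-H(n-1,k-1),
\]
and set
\[
 H(n,k)=H(n-1,k)+J'=H(n,k-1)+D' .
\]

Fill the rectangle $[0,N]\times[0,K]$ one site at a time. The boundary of the filled region is a down/right path. Each new site replaces one pair $(J,D)$ of increments on this path by $(J',D')$, using only that pair and fresh samples. By induction and Lemma~\ref{lem:burke}, the increments on the boundary remain independent, with law $F_\theta$ on horizontal edges and $\nu$ on vertical edges. Summing along the bottom and right sides of the rectangle gives
\begin{equation}\label{eq:meanH}
 \E[H(N,K)]=Nm_\theta+K\bar\nu .
\end{equation}
The two inequalities in Lemma~\ref{lem:burke} show that $H(n,k)$ is nondecreasing in $k$ and that $H(n,k)\ge H(n-1,k)+\eta(n,k)$. Hence
\begin{equation}\label{eq:super}
 H(n,k)\ge H(n-1,k')+\eta(n,k)\qquad\text{whenever } 0\le k'\le k .
\end{equation}

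The shear $(i,j)\mapsto(i+j+1,j+1)$ is injective, so the variables $\w_{(i,j)}=\eta(i+j+1,j+1)$, $i,j\ge0$, are i.i.d.\ with distribution $F$. The shear takes an up/right path from $0$ to $(i,j)$ to a sequence $(n,k_n)$, $1\le n\le i+j+1$, with $k_n$ nondecreasing. Summing \eqref{eq:super} along this sequence, starting from $H(0,0)=0$, gives
\[
 G(0,(i,j))\le H(i+j+1,j+1).
\]
Take expectations, use \eqref{eq:meanH}, and let $(i,j)$ tend to infinity in direction $(x,y)$. \qed

\subsection{Counting paths with good corners: Proof of Theorem~\ref{thm:corner}}

We may assume that $M(t)<\infty$. Write $\w_x=F^{-1}(U_x)$, where the $U_x$ are i.i.d.\ uniform on $[0,1]$. An interior vertex $x_i$ of a path is a \textbf{corner} if the path turns there. Its opposite is $x_i^*=x_{i-1}+x_{i+1}-x_i$. Call a path \textbf{good} if $U_x\ge U_{x^*}$ at each of its corners $x$.

Among the geodesics from $0$ to $(n,n)$, take one that maximizes the sum of the $U_x$. It is good. Otherwise, replacing some corner by its opposite would increase that sum without decreasing the weight.

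Let $\beta=6t/7$. The vertices of a path lie on distinct antidiagonals, and $x^*$ lies on the same antidiagonal as $x$. Consequently, for a fixed path $\Gamma$, the expectation
\[
 \E\Big[e^{\beta\sum_{x\in\Gamma}\w_x}\,\mathbf 1_{\{\Gamma\text{ is good}\}}\Big]
\]
factorizes. Each corner contributes $\E[U_0e^{\beta\w_0}]$, and each other vertex contributes $M(\beta)$. A path with $2n$ steps from the origin is determined by its first step and the indices of its corners. Summing over all such paths gives
\[
 \E\big[e^{\beta G(0,(n,n))}\big]\le2M(\beta)^2\,\E\big[(1+U_0)e^{\beta\w_0}\big]^{2n-1}.
\]
Apply Jensen's inequality, let $n\to\infty$, and use H\"older's inequality with exponents $7$ and $7/6$:
\[
 \tfrac\beta2\,g(1,1)\le\log\E\big[(1+U_0)e^{\beta\w_0}\big]\le\tfrac17\log\E[(1+U_0)^7]+\tfrac67\Lambda(t).
\]
Since $\E[(1+U_0)^7]=255/8<2^5$, multiplying by $7/6$ completes the proof. \qed

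\subsection{Consequences of the rate function condition}

The next lemma uses the classical method of interpolating polynomials for moment problems \cite{KS}.

\begin{lemma}\label{lem:moments}
Suppose that $m=0$, $\sigma=1$, condition \eqref{eq:AK} holds, and $F$ is not the symmetric distribution on $\{-1,1\}$. Then $\kappa:=\E[\w_0^3]<0$. Moreover, there is $\tau>0$ such that $M(\tau)\le e^\tau/2$ and $M(t)\le\cosh t$ for $0<t\le\tau$.
\end{lemma}

\begin{proof}
The function $I$ is nondecreasing on $[0,\infty)$, so letting $s\uparrow1$ in \eqref{eq:AK} gives $I(1)\ge\log2$. Equivalently, $f(t)=\E[e^{t(\w_0-1)}]$ has infimum at most $1/2$ on $[0,\infty)$.

If $\Prob(\w_0>1)>0$, then $f$ is lower semicontinuous and tends to infinity, so the infimum is attained. Otherwise $f(t)$ decreases to $\Prob(\w_0=1)$. In that case Cauchy--Schwarz gives $1=\E[1-\w_0]^2\le2\,\Prob(\w_0<1)$, with equality only for the excluded distribution, so $\Prob(\w_0=1)<1/2$. In both cases, some $\tau>0$ satisfies $M(\tau)\le e^\tau/2<\cosh\tau$.

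For $t>0$, let $P_t$ be the cubic that matches $e^{tx}$ and its first derivative at $x=\pm1$. Its leading coefficient is $d_t=(t\cosh t-\sinh t)/2>0$. The remainder $R_t(x)=e^{tx}-P_t(x)$ equals $t^4e^{t\zeta}(x^2-1)^2/24$ for some $\zeta$, so it is nonnegative. As the first two moments of $\w_0$ are $0$ and $1$,
\[
 \E[R_t(\w_0)]=M(t)-\cosh t-d_t\kappa .
\]
Taking $t=\tau$ shows that $\kappa<0$.

For $0<t<\tau$, let $h=(d_t/d_\tau)R_\tau-R_t$. The cubic terms cancel, so $h'''$ is a difference of two exponentials and has one simple zero. By Rolle's theorem, $h$ has at most four zeros counted with multiplicity. It has double zeros at $\pm1$ and tends to $+\infty$ as $x\to+\infty$, so $h\ge0$. Taking expectations gives
\[
 M(t)-\cosh t\le(d_t/d_\tau)\big(M(\tau)-\cosh\tau\big)<0. \qedhere
\]
\end{proof}

\subsection{Putting the bounds together: Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:cov}, it is enough to show that $g(1,s)\le\gexp(1,s)$. This inequality and the hypotheses are preserved by increasing affine changes of the weights. Except in case (c), we take $m=0$ and $\sigma=1$, write $u=\sqrt s$, and prove that $g(1,s)\le2u$.

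\medskip\noindent\textbf{Case (a).} Theorem~\ref{thm:resample} with $\theta=u/(1-u^2)$ gives
\[
 g(1,s)\le(1+u^2)u+u(1-u^2)=2u .
\]

\medskip\noindent\textbf{Case (b).} Let $b=0.74$, and let $b_*\le b$ be the essential supremum of $\w_0$. If $u\ge b_*$, then $g(1,s)\le(1+s)b_*\le2u$. For $0\le u<b_*$, define $\theta(u)$ by $\Lambda'(\theta(u))=u$, and let $v(u)=\Lambda''(\theta(u))$. By case (a), it suffices to show that $\theta(u)\ge u/(1-u^2)$.

Let $Y+u$ have distribution $F_{\theta(u)}$, and put $c=b-u$. Then $Y\le c$, $\E[Y]=0$ and $\E[Y^2]=v$. Expanding $\E[(Y-c)(Y+v/c)^2]\le0$ gives
\[
 v'=\E[Y^3]/v\le c-v/c,\qquad\text{that is,}\qquad (v/c)'\le1 .
\]
Since $v(0)=1$ and $1/b-b>0.61$, we obtain
\[
 v\le(b-u)(u+1/b)\le1-0.61u-u^2\le\frac{(1-u^2)^2}{1+u^2}.
\]
The last inequality is equivalent to $2u^3+0.61u^2-2u+0.61\ge0$. This polynomial is the sum of $2u(u-\frac12)^2$ and $2.61u^2-2.5u+0.61$, and the quadratic has negative discriminant. Hence
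\[
 \theta'(u)=\frac1v\ge\frac{1+u^2}{(1-u^2)^2}=\Big(\frac u{1-u^2}\Big)',
\]
and we integrate from $\theta(0)=0$.

\medskip\noindent\textbf{Case (c).} Take the two values to be $0$ and $1$, so that $m=p$ and $\sigma^2=p(1-p)$. Put $w=\sigma\sqrt s$. If $w\ge1-p$, then $g(1,s)\le1+s\le(1+s)p+2w=\gexp(1,s)$. Otherwise choose $\theta$ with $m_\theta=p+w$, for which $1/(e^\theta-1)=\sigma^2/w-p$. The lattice version of Theorem~\ref{thm:resample} gives
\[
 g(1,s)\le(1+s)(p+w)+s(\sigma^2/w-p)=\gexp(1,s)+s(w-p).
\]
The last term is at most zero because $w\le1/2\le p$.

\medskip
Case (c) covers the symmetric distribution on $\{-1,1\}$, so we may use Lemma~\ref{lem:moments} in the two remaining cases.

\medskip\noindent\textbf{Case (d).} At $\theta=u/(1-u^2)$ we have $m_\theta=u+\frac12\kappa u^2+O(u^3)$ as $u\downarrow0$. Since $\kappa<0$, case (a) applies to all sufficiently small $s$.

\medskip\noindent\textbf{Case (e).} Let $t=\min(\tau,\log7)$. If $t=\tau$, then
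\[
 \tfrac{24}{25}t-\Lambda(t)\ge\log2-\tfrac1{25}\log7>0.61 .
\]
If $t=\log7$, then $M(t)\le\cosh t=25/7$, and so
\[
 \tfrac{24}{25}t-\Lambda(t)\ge\tfrac{24}{25}\log7-\log\tfrac{25}7>0.59 .
\]
As $\frac56\log2<0.58$, Theorem~\ref{thm:corner} yields $\frac12g(1,1)<\frac{24}{25}$. By concavity and symmetry, for $9/16\le s\le1$,
\[
 g(1,s)\le\tfrac{1+s}2\,g(1,1)\le\tfrac{24}{25}(1+s)\le2\sqrt s . \qed
\]

\appendix
\section{Failure of the coarse graining bound}\label{app}

All statement numbers for \cite{AK} refer to its arXiv version. Theorem 2.4 there asserts that $g(1,s)\le K$ whenever $K>m$ and
\begin{equation}\label{eq:false}
 \frac{s\log4}{1+s}<I\Big(\frac K{1+s}\Big).
\end{equation}

\begin{prop}
This implication fails for every $F$ considered in this paper, including those that satisfy \eqref{eq:AK}.
\end{prop}

\begin{proof}
Let $K=m(1+s)+1.8\,\sigma\sqrt s$, which exceeds $m$ for small $s$. Since $I(m+x)=x^2/(2\sigma^2)+O(x^3)$, the right side of \eqref{eq:false} is $1.62\,s+o(s)$. As $\log4<1.39$, inequality \eqref{eq:false} holds for all small $s$. But \eqref{eq:martin} shows that $g(1,s)>K$ for all small $s$.
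\end{proof}

The error is in the path count \cite[Proposition 3.3]{AK}. For a block length $L$ (called $M$ there), the proof bounds $\binom{x+r(L-x)}{x}$, $0\le x\le L$, by its value at the point where the upper entry is twice the lower one. That value is at most $4^{rL}$. However, the upper entry varies with $x$, and the maximum is not at that point. At $x=L/2$ the coefficient is at least $(1+1/r)^{rL/2}$, which exceeds $4^{rL}$ when $r<1/15$.

\end{document}
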